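\documentclass{amsart}

\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}

\newcommand\Cs{\mathscr{C}}
\newcommand\FO{\mathrm{FO}}
\newcommand\FOB{\FO^2(<,\mathrm{Bet})}
\newcommand\BS{\mathscr{B}\Sigma}
\newcommand\ST{\mathrm{ST}}
\newcommand\DD{\mathrm{DD}}
\newcommand\AT{\mathrm{AT}}
\newcommand\GR{\mathrm{GR}^+}
\newcommand\Jr{\mathscr{J}}
\newcommand\cont{\mathrm{alph}}
\newcommand\lab{\mathrm{lab}}
\newcommand\sq[1]{\mathbf{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\newtheorem*{claim}{Claim}

\title{The Dot-Depth of Two-Variable Logic with Between Predicates}
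\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Two-variable first-order logic with ``between'' predicates defines languages of arbitrarily large dot-depth when the alphabet may grow. Krebs, Lodaya, Pandya and Straubing conjectured that the depth is bounded over each fixed alphabet. We prove this conjecture and find the exact bound: over $k\geq2$ letters, the largest dot-depth is $k+1$. We also prove an optimal bound for two-variable logic with an arbitrary finite set of regular infix predicates.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper compares two resources of first-order logic over finite words: variables and quantifier alternations. We ask how many alternations are needed to rewrite a sentence that uses only two variables, when this sentence may test properties of the infix lying between them. We begin with the results that led to this question, and then describe our answers.

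\medskip\noindent
\textbf{Historical background.} First-order logic with the linear order defines the star-free languages~\cite{mnp}. Cohen and Brzozowski~\cite{cb} classified these languages by their \emph{dot-depth}, and Thomas~\cite{thomas} showed that this parameter counts quantifier alternations. Write $\Sigma_n$ for the sentences with at most $n$ blocks of quantifiers, starting with an existential one, $\Pi_n$ for their negations and $\BS_n$ for their Boolean combinations. A language has dot-depth at most $n$ when it is definable in $\BS_n$ with the order, the successor and the endpoints. With the order alone, one gets the Straubing-Th\'erien hierarchy~\cite{pp}. The least $n$ such that a language belongs to $\BS_n(<)$ is its \emph{alternation depth}. Both hierarchies are infinite, already over two letters~\cite{bk}.

Variables behave differently, since three of them suffice for all star-free languages~\cite{kamp,ik}. With two variables, one obtains a class that sits low in the alternation hierarchy. We write $\Delta_n$ for the class of languages definable in both $\Sigma_n$ and $\Pi_n$.

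\begin{theorem}[Th\'erien \& Wilke~\cite{tw}]\label{thm:tw}
  We have $\FO^2(<)=\Delta_2(<)$ and $\FO^2(<,+1)=\Delta_2(<,+1)$.
\end{theorem}

These equalities persist when one adds predicates given by group languages~\cite{pzupol}. In 2016, Krebs, Lodaya, Pandya and Straubing~\cite{klps16} studied another extension. For each letter $a$, they added a binary predicate $a(x,y)$ stating that $a$ occurs strictly between $x$ and $y$. The resulting logic, $\FOB$, has several other descriptions. It is equivalent to its variant that counts letters up to a threshold, and to a temporal logic with guarded modalities~\cite{klps16}. It corresponds to the variety of monoids $\mathbf{M_eDA}$~\cite{klps20}, and it is level two in the navigational hierarchy of star-free languages~\cite{pznav}. Its relation to quantifier alternation, however, is quite unlike Theorem~\ref{thm:tw}.

\begin{theorem}[Krebs, Lodaya, Pandya \& Straubing~\cite{klps16}]\label{thm:klps}
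  The languages definable in $\FOB$ have unbounded alternation depth. Over two letters, their alternation depth is at most~$3$.
\end{theorem}

The examples behind the first assertion use larger and larger alphabets. The same authors conjectured that this cannot be avoided, that is, that the first question below has a positive answer.

\begin{problem}\label{pb:main}
  Over a fixed alphabet, is the alternation depth of the languages definable in $\FOB$ bounded? If so, what is the bound?
\end{problem}

Recent work gives algorithms that locate one given language in the dot-depth hierarchy~\cite{pzbpol,alllevels}. Problem~\ref{pb:main} is of a different nature, as it asks for one bound that is valid for infinitely many languages.

\medskip\noindent\textbf{Contributions.} We solve Problem~\ref{pb:main}, and we treat in the same way any finite set of regular infix predicates. Let $k\geq2$ be the size of the alphabet.
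\begin{enumerate}
\item We prove that $\FOB\subseteq\Delta_{k+1}(<)$ (Theorem~\ref{thm:upbet}).
\item We exhibit a language of $\FOB$ that is not in $\BS_k$, even when the successor and all group predicates are available (Theorem~\ref{thm:lowbet}). Hence the largest alternation depth and the largest dot-depth in $\FOB$ are both \emph{exactly} $k+1$.
\item Suppose that the predicates are given by a morphism onto a finite semigroup whose longest chain of regular $\Jr$-classes has $h$ members. We prove that $\FO^2\subseteq\Delta_{h+1}$ for these predicates (Theorem~\ref{thm:upgen}), and that this is optimal for every $h$ (Theorem~\ref{thm:lowgen}).
\item We show that adding finitely many regular infix predicates lowers the bound of Item~1 by at most one level (Theorem~\ref{thm:lowgen}).
\end{enumerate}

The upper bounds rely on the first and last occurrences of each type of position, a device that is familiar from the study of $\FO^2(<)$~\cite{evw}. We show that these occurrences can be guessed once per regular $\Jr$-class, whatever the quantifier rank of the sentence. The lower bounds use the pumping property of polynomial closure~\cite{pw,pzgen}, iterated on nested blocks as in the strictness proof of Place and Zeitoun~\cite{pzgen}. Giving each level of nesting its own separator letter is the idea of the examples in~\cite{klps16}.

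\medskip\noindent\textbf{Organization.} Section~\ref{sec:prelim} fixes the terminology. Section~\ref{sec:types} defines the types of two-variable logic and shows how they compose. The upper bounds are proved in Section~\ref{sec:upper}, and the lower bounds in Section~\ref{sec:lower}.

\section{Preliminary definitions and tools}\label{sec:prelim}

We first define the logics, then recall two facts about finite semigroups. We end with a convenient way of building formulas at a given level.

\medskip\noindent\textbf{Words and logic.} Let $A$ be a finite alphabet. A word $w\in A^*$ of length $\ell$ has \emph{positions} $0,1,\dots,\ell+1$. The \emph{label} $\lab(x)$ of a position $1\leq x\leq\ell$ is the $x$-th letter of $w$. The positions $0$ and $\ell+1$ are the \emph{borders}, and they carry two special labels outside $A$. For positions $x\leq y$, we write $w(x,y)$ for the infix strictly between $x$ and $y$. It is empty if $y\leq x+1$.

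A \emph{basis} is a Boolean algebra $\Cs$ of regular languages that is closed under left and right quotients. The associated signature has equality, constants $\min$ and $\max$ for the borders, and a unary predicate for each letter. It also has, for each $L\in\Cs$, an \emph{infix predicate} $I_L(x,y)$, which holds in $w$ if $x<y$ and $w(x,y)\in L$. Thus $I_{A^*}$ is the order. We write $\FO(\Cs)$ for first-order logic over this signature, and $\FO^2(\Cs)$ for the formulas that use only two variable names.

The formulas of $\Sigma_0(\Cs)$ are the quantifier-free ones. Those of $\Pi_n(\Cs)$ are the negations of $\Sigma_n(\Cs)$ formulas, and $\Sigma_{n+1}(\Cs)$ is the closure of $\Pi_n(\Cs)$ under $\wedge$, $\vee$ and $\exists$. Boolean combinations of $\Sigma_n(\Cs)$ formulas form $\BS_n(\Cs)$. We identify equivalent formulas, use the same names for the classes of languages defined by sentences, and let $\Delta_n(\Cs)=\Sigma_n(\Cs)\cap\Pi_n(\Cs)$. As classes of languages, $\Sigma_0(\Cs)=\Pi_0(\Cs)=\Cs$.

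\begin{theorem}[Place \& Zeitoun~{\cite[Sections 4 and 8]{pzgen}}]\label{thm:pz}
  Let $\Cs$ be a basis and $n\geq0$. The class $\Sigma_{n+1}(\Cs)$ consists of the finite unions of products $L_0b_1L_1\cdots b_rL_r$, with $b_i\in A$ and $L_i\in\Pi_n(\Cs)$. It is level $n+\frac12$ of the concatenation hierarchy of basis $\Cs$, and $\BS_n(\Cs)$ is level~$n$.
\end{theorem}

In~\cite{pzgen} there are no borders, and the signature has predicates for prefixes, suffixes and the whole word instead. One passes to that presentation by splitting each quantifier into three cases: left border, letter, right border.

The basis $\ST=\{\emptyset,A^*\}$ provides the order only, and we write $\Sigma_n(<)$ for $\Sigma_n(\ST)$. The basis $\DD=\{\emptyset,\{\varepsilon\},A^+,A^*\}$ adds the successor. The \emph{dot-depth} of a star-free language is the least $n$ such that it belongs to $\BS_n(\DD)$.

\medskip\noindent\textbf{Finite semigroups.} Let $\eta:A^+\to S$ be a morphism onto a finite semigroup. We adjoin a \emph{new} identity to $S$, call the resulting monoid $S^I$, and let $\eta$ map the empty word and the two border labels to this identity. The languages $\eta^{-1}(F)\subseteq A^*$ with $F\subseteq S^I$ form a finite basis $\Cs_\eta$ that contains $\{\varepsilon\}$. Every finite basis containing $\{\varepsilon\}$ has this form, since its atoms are the classes of a congruence.

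An element $s\in S$ is \emph{$\Jr$-above} $t\in S$ if $t\in S^IsS^I$. The classes of this preorder are the \emph{$\Jr$-classes}, and a $\Jr$-class is \emph{regular} if it contains an idempotent. The \emph{regular height} of $S$ is the largest number of regular $\Jr$-classes in a chain. The following properties are classical, see~\cite{pin}.

\begin{fact}\label{fct:green}
  Let $J$ be a $\Jr$-class of $S$ and let $r\in J$.
  \begin{enumerate}
  \item If $g\in S^I$ and $gr\in J$, then $g'gr=r$ for some $g'\in S^I$. The symmetric property also holds.
  \item If $s\in J$ and $rs\in J$, then $J$ is regular.
  \end{enumerate}
\end{fact}

\begin{example}\label{ex:at}
  Let $\cont(w)$ be the set of letters occurring in $w$. This defines a morphism onto the semigroup of nonempty subsets of $A$ under union. Its $\Jr$-classes are singletons, and $B$ is $\Jr$-above $C$ if and only if $B\subseteq C$. The associated basis is denoted by $\AT$. The between predicate $a(x,y)$ is $I_{A^*aA^*}(x,y)$, and therefore $\FOB\subseteq\FO^2(\AT)$.
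\end{example}

\noindent\textbf{Queries and moves.} Fix a basis $\Cs$, an integer $n\geq1$ and a set $U\subseteq A^*$. A \emph{query} on $U$ is a map $F$ that takes a word of $U$ and a tuple of its positions, of fixed length and possibly empty, and returns a value in a finite set. We usually leave the word implicit. The query has \emph{level $n$} if, for each value $c$, some $\Sigma_n(\Cs)$ formula expresses ``$F=c$'' on all words of $U$. Nothing is required outside $U$.

A \emph{move of level $n$} on $U$ maps each position $y$ of a word of $U$ to a position $f(y)$ of the same word, in such a way that some $\Sigma_n(\Cs)$ formula expresses ``$z=f(y)$'' on $U$.

\begin{lemma}\label{lem:closure}
  The following properties hold.
  \begin{enumerate}
  \item A function of finitely many queries of level $n$ is a query of level $n$.
  \item If $F$ has level $n$, then ``$F=c$'' is also expressed on $U$ by a $\Pi_n(\Cs)$ formula.
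  \item If a query $F(\bar x,y)$ and a move $f$ have level $n$, then so has the query $F(\bar x,f(y))$.
  \item Let $G$ be a query of level $n$, without position arguments, on a set $V$ containing $\varepsilon$. For each value $c$ there is a $\Sigma_n(\Cs)$ formula $\gamma_c(y,z)$ such that, whenever $y\leq z$ are positions of a word $u$ with $u(y,z)\in V$, the formula holds if and only if $G(u(y,z))=c$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Item~1 follows from closure under $\wedge$ and $\vee$. For Item~2, negate the disjunction of the formulas for the other values. For Item~3, use $\exists z\,(z=f(y)\wedge F(\bar x,z)=c)$.

  For Item~4, the case $y=z$ is settled by the constant $G(\varepsilon)$. For the case $y<z$, start from the sentence expressing $G=c$. Replace $\min$ by $y$ and $\max$ by $z$, restrict all quantifiers to the interval $[y,z]$, and replace each letter atom $a(t)$ by $a(t)\wedge y<t\wedge t<z$. These changes create no alternation.
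\end{proof}

\section{Types for two-variable logic}\label{sec:types}

We fix a morphism $\eta:A^+\to S$ onto a finite semigroup. Let $x$ be a position of a word $w$ of length $\ell$. Its \emph{$d$-type} $\tau_d(w,x)$ is defined by induction on $d$:
\begin{align*}
  \tau_0(w,x)&=\bigl(\eta(w(0,x)),\ \lab(x),\ \eta(w(x,\ell+1))\bigr),\\
  \tau_{d+1}(w,x)&=\bigl(\lambda_d(w,x),\ \tau_d(w,x),\ \rho_d(w,x)\bigr),
\end{align*}
where
\[
  \lambda_d(w,x)=\{(\eta(w(z,x)),\tau_d(w,z))\mid z<x\}
  \quad\text{and}\quad
  \rho_d(w,x)=\{(\eta(w(x,z)),\tau_d(w,z))\mid z>x\}.
\]
There are finitely many $d$-types. A $d$-type $t$ determines an $e$-type for each $e\leq d$, which we denote by $t^{(e)}$. The \emph{$d$-profile} $\theta_d(w)$ is the set of the $d$-types of all positions of $w$, borders included. It determines $\eta(w)$, and $\theta_e(w)$ for $e\leq d$.

\begin{fact}\label{fct:types}
  A language belongs to $\FO^2(\Cs_\eta)$ if and only if, for some $d$, membership of a word $w$ depends only on $\theta_d(w)$.
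\end{fact}

\begin{proof}
  The definition of a type translates directly into a two-variable formula with one free variable. Hence each profile is defined by a sentence.

  Conversely, we check by induction that $\tau_d(w,x)$ determines the truth of each formula $\varphi(x)$ of quantifier rank at most $d$. This is clear for atoms and Boolean connectives. Up to renaming, the remaining case is $\varphi=\exists y\,\psi$. Here $\psi$ is a Boolean combination of atoms involving both $x$ and $y$, and of formulas of smaller rank with at most one free variable. Its truth thus depends only on the $(d-1)$-types of $x$ and $y$, their order, and the image of the infix between them. The $d$-type of $x$ lists all the possibilities.
\end{proof}

Below, we say that some data are \emph{determined by} others if they are given by a function of them that does not depend on the word or on the positions. The next lemma says that the surroundings of an infix matter only through the types of the two positions that delimit it.

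\begin{lemma}\label{lem:local}
  Let $p<z<q$ be positions of $w$. Then $\tau_d(w,z)$ is determined by $\tau_d(w,p)$, $\tau_d(w,q)$ and the type $\tau_d(w(p,q),z-p)$ of $z$ within the infix $w(p,q)$.
\end{lemma}

\begin{proof}
  We use induction on $d$. For $d=0$, the label of $z$ is known, we have
  \[
    \eta(w(0,z))=\eta(w(0,p))\,\eta(\lab(p))\,\eta(w(p,z)),
  \]
  and the suffix is treated symmetrically.

  Assume the lemma for $d$, and suppose that the three $(d+1)$-types are given. By induction we know $\tau_d(w,z)$, so by symmetry it suffices to find $\rho_d(w,z)$. Consider the contribution of a position $z'>z$. For $z'<q$, the inner type of $z$ lists the pairs made of $\eta(w(z,z'))$ and of the inner $d$-type of $z'$. The induction hypothesis converts the latter into $\tau_d(w,z')$. The position $z'=q$ contributes $(\eta(w(z,q)),\tau_d(w,q))$, and $\eta(w(z,q))$ is part of the inner $0$-type of $z$. Finally, the positions $z'>q$ contribute the pairs $(\eta(w(z,q))\,\eta(\lab(q))\,s,\ t)$ with $(s,t)\in\rho_d(w,q)$.
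\end{proof}

\begin{corollary}\label{cor:local}
  The following properties hold for every $d$.
  \begin{enumerate}
  \item For positions $p<q$ of $w$, the set
    \[
      \bigl\{\bigl(\eta(w(p,z)),\ \tau_d(w,z),\ \eta(w(z,q))\bigr)\mid p<z<q\bigr\}
    \]
    is determined by $\tau_d(w,p)$, $\tau_d(w,q)$ and $\theta_d(w(p,q))$.
  \item For $u,v\in A^*$ and $a\in A$, the profile $\theta_d(uav)$ is determined by $\theta_d(u)$, $a$ and $\theta_d(v)$.
  \end{enumerate}
\end{corollary}

\begin{proof}
  For Item~1, apply Lemma~\ref{lem:local} to each type in $\theta_d(w(p,q))$ whose label is a letter. The two images under $\eta$ are recorded in that type.

  For Item~2, consider three positions of $uav$: the two borders and the displayed letter $a$. We show by induction on $e\leq d$ that their $e$-types are determined. For $e=0$, they are given by $\eta(u)$, $a$ and $\eta(v)$. Once their $e$-types are known, Item~1 yields the $e$-types of the other positions, each with the images of the infixes that separate it from the three chosen positions. This gives the sets $\lambda_e$ and $\rho_e$ of the three positions, hence their $(e+1)$-types. A last use of Item~1 gives $\theta_d(uav)$.
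\end{proof}

\section{Bounding quantifier alternation}\label{sec:upper}

We now state the two upper bounds. The first one concerns between predicates.

\begin{theorem}\label{thm:upbet}
  Over an alphabet of size $k\geq1$, we have $\FOB\subseteq\Delta_{k+1}(<)$.
\end{theorem}

The second one applies to any finite set of regular infix predicates that includes the successor.

\begin{theorem}\label{thm:upgen}
  Let $\eta:A^+\to S$ be a morphism onto a finite semigroup of regular height $h$. Then $\FO^2(\Cs_\eta)\subseteq\Delta_{h+1}(\Cs_\eta)$.
\end{theorem}

Both theorems follow from one proposition, which measures the cost of moving down by one $\Jr$-class. It involves a morphism $\eta$, which defines the types, and a basis $\Cs$, which defines the levels of queries. These two parameters are independent. We say that a set $U\subseteq A^*$ has \emph{level $n$} if, for \emph{every} $d$, the query $\theta_d$ has level $n$ on $U$. For a $\Jr$-class $J$, we let
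\[
  U_J=\eta^{-1}(J)\qquad\text{and}\qquad V_J=\{\varepsilon\}\cup\bigcup_{J'\text{ strictly above }J}U_{J'}.
\]

\begin{proposition}\label{prop:step}
  Let $n\geq1$ and let $J$ be a $\Jr$-class. Assume that the query $u\mapsto\eta(u)$ has level $n$ on $A^*$ and that $V_J$ has level $n$. Then:
  \begin{enumerate}
  \item $U_J$ has level $n+1$.
  \item If $J$ is not regular, then $U_J$ has level $n$.
  \end{enumerate}
\end{proposition}

We first derive the theorems, and then prove the proposition.

\begin{proof}[Proof of Theorems~\ref{thm:upbet} and~\ref{thm:upgen}, assuming Proposition~\ref{prop:step}]
  We start with two observations. First, suppose that $\eta$ has level $n$. Then the union of $\{\varepsilon\}$ and of any sets $U_J$ of level $n$ has level $n$, by a case distinction on $\eta(u)$. Second, if $A^*$ has level $n$, then $\FO^2(\Cs_\eta)\subseteq\Delta_n(\Cs)$, by Fact~\ref{fct:types} and Lemma~\ref{lem:closure}.

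  For Theorem~\ref{thm:upgen}, we take $\Cs=\Cs_\eta$, so that $\eta$ has level $1$. Let $h(J)$ be the largest number of regular $\Jr$-classes in a chain whose members are above or equal to $J$. We show that $U_J$ has level $h(J)+1$, by induction from the top of the $\Jr$-order. If $J$ is regular, then $h(J)\geq1$ and $h(J')<h(J)$ for each $J'$ strictly above $J$. Hence $V_J$ has level $h(J)$, and Item~1 applies. Otherwise, $V_J$ has level $h(J)+1$, and Item~2 applies. Therefore $A^*$ has level $h+1$.

  For Theorem~\ref{thm:upbet}, we take $\eta=\cont$ and $\Cs=\ST$. The value of $\cont(u)$ is described by a $\BS_1(<)$ sentence, so this query has level $2$. We show by induction on $|B|$ that the set of words with $\cont(u)=B$ has level $|B|+1$. Let $B=\{a\}$. By Fact~\ref{fct:types}, the words of $a^+$ with a given $d$-profile form a language definable in $\FO(<)$. Such a language is finite or cofinite in $a^+$. It is therefore defined on $a^+$ by a Boolean combination of conditions ``$|u|\geq j$'', hence by a $\Sigma_2(<)$ sentence. For $|B|\geq2$, the words whose alphabet is strictly contained in $B$ form a set of level $|B|$, and Item~1 applies. Therefore $A^*$ has level $k+1$, and we conclude by Example~\ref{ex:at}.
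\end{proof}

The rest of the section proves Proposition~\ref{prop:step}. From now on, $u$ ranges over $U_J$, and we write $\tau_d(y)$ for $\tau_d(u,y)$.

\medskip\noindent\textbf{Two moves.} Every infix of $u$ lies in $V_J$ or in $U_J$, and $V_J$ is closed under taking infixes. If $y$ is not the right border, let $f(y)$ be the largest position $z>y$ such that $u(y,z)\in V_J$. If $y$ is the right border, let $f(y)=y$. In the first case, $z=f(y)$ if and only if
\[
  y<z,\qquad u(y,z)\in V_J,\qquad\text{and}\qquad z=\max\ \text{ or }\ \eta(u(y,z))\,\eta(\lab(z))\in J.
\]
Since $\eta$ has level $n$, Item~4 of Lemma~\ref{lem:closure} shows that $f$ is a move of level $n$. We define a move $f'$ towards the left symmetrically. By the same lemma and the hypothesis on $V_J$, the queries
\begin{equation}\label{eq:known}
  \tau_0(y),\qquad \theta_e(u(f'(y),y)),\qquad \theta_e(u(y,f(y)))
\end{equation}
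have level $n$ on $U_J$, for every $e$.

This already proves Item~2. Indeed, assume that $J$ is not regular. As $u\notin V_J$, the position $p=f(0)$ carries a letter $a$. Write $u=u_1au_2$ accordingly. Then $\eta(u_1a)$ and $\eta(u)$ belong to $J$, so $\eta(u_2)\notin J$ by Fact~\ref{fct:green}. Hence $u_2\in V_J$, which means that $u_2=u(p,f(p))$. Thus $\theta_d(u_1)$, $a$ and $\theta_d(u_2)$ are queries of level $n$, and they determine $\theta_d(u)$ by Corollary~\ref{cor:local}.

\medskip\noindent\textbf{A recursion for types.} We turn to Item~1. Beyond $f(y)$, the infix predicates can be evaluated from unary information, as the next lemma shows.

\begin{lemma}\label{lem:far}
  If $z>f(y)$, then $\eta(u(y,z))$ is determined by $\tau_0(y)$, $\eta(u(y,f(y)))$, $\tau_0(f(y))$ and $\tau_0(z)$.
\end{lemma}

\begin{proof}
  The first three pieces of data give
  \[
    g=\eta(u(0,y))\,\eta(\lab(y))\qquad\text{and}\qquad r=\eta(u(y,f(y)))\,\eta(\lab(f(y))).
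  \]
  As $f(y)$ is not the right border, we have $r\in J$. The element $gr$ is $\Jr$-below $r$ and is the image of a prefix of $u$, so $gr\in J$. By Fact~\ref{fct:green}, we can choose $g'$, depending only on $g$ and $r$, such that $g'gr=r$. With $s=\eta(u(f(y),z))$, we obtain
  \[
    \eta(u(y,z))=rs=g'grs=g'\,\eta(u(0,z)).
  \]
  The last factor is a component of $\tau_0(z)$.
\end{proof}

Let $T_e(y)=\{\tau_e(z)\mid z>f(y)\}$ and $T'_e(y)=\{\tau_e(z)\mid z<f'(y)\}$.

\begin{lemma}\label{lem:rec}
  For each $e$, there is a function $\Phi_e$ such that, for all $u\in U_J$ and all positions $y$,
  \begin{equation}\label{eq:rec}
    \tau_{e+1}(y)=\Phi_e\Bigl(\tau_e(f'(y)),\ \tau_e(y),\ \tau_e(f(y)),\ \theta_e(u(f'(y),y)),\ \theta_e(u(y,f(y))),\ T'_e(y),\ T_e(y)\Bigr).
  \end{equation}
\end{lemma}

\begin{proof}
  By symmetry, it suffices to recover $\rho_e(u,y)$ from the arguments. This set is empty if $y$ is the right border, which one reads from $\tau_e(y)$. Otherwise, we split the positions $z>y$ into three groups. The contribution of those with $z<f(y)$ is given by Item~1 of Corollary~\ref{cor:local}. The position $f(y)$ contributes $(\eta(u(y,f(y))),\tau_e(f(y)))$, and the first component is determined by the profile of $u(y,f(y))$. By Lemma~\ref{lem:far}, the contribution of a position $z>f(y)$ is determined by $\tau_e(z)$ and the other arguments. The types of these positions form the set $T_e(y)$.
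\end{proof}

We extend $\Phi_e$ arbitrarily to the tuples of $e$-types and sets of $e$-types that do not arise from a word. It is then a total function between finite sets.

\medskip\noindent\textbf{Guessing the extreme occurrences.} The sets $T_e(y)$ and $T'_e(y)$ are the only obstacle to iterating~\eqref{eq:rec} within level $n$. They can be read from the first and last occurrences of each type. We shall guess all these occurrences with a single block of quantifiers, and check the guess afterwards.

Fix $d$, and let $m$ be twice the number of $d$-types. For each tuple $\bar t=(t_1,\dots,t_m)$ of $d$-types, we define queries $E_0,\dots,E_d$, whose arguments are positions $\bar x=(x_1,\dots,x_m)$ and $y$. We let $E_0(\bar x,y)=\tau_0(y)$. For $e<d$, the value $E_{e+1}(\bar x,y)$ is the right-hand side of~\eqref{eq:rec}, after the following replacements:
\[
  \tau_e(\cdot)\ \text{ by }\ E_e(\bar x,\cdot),\qquad
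  T'_e(y)\ \text{ by }\ \{t_i^{(e)}\mid x_i<f'(y)\},\qquad
  T_e(y)\ \text{ by }\ \{t_i^{(e)}\mid x_i>f(y)\}.
\]
The moves $f,f'$ and the queries~\eqref{eq:known} have level $n$. By Lemma~\ref{lem:closure} and induction on $e$, all queries $E_e$ have level $n$ on $U_J$.

We say that $(\bar x,\bar t)$ is \emph{$e$-correct} in $u$ if the two following conditions hold:
\begin{itemize}
\item $\tau_e(x_i)=t_i^{(e)}$ for all $i\leq m$.
\item For each position $y$, there are $i,j\leq m$ with $x_i\leq y\leq x_j$ and $t_i^{(e)}=t_j^{(e)}=\tau_e(y)$.
\end{itemize}
We say that it is \emph{$e$-consistent} if the same conditions hold with $E_e(\bar x,\cdot)$ in place of $\tau_e(\cdot)$.

\begin{claim}
  The pair $(\bar x,\bar t)$ is $e$-consistent for all $e\leq d$ if and only if it is $e$-correct for all $e\leq d$.
\end{claim}

\begin{proof}
  Assume either of the two properties. It suffices to show that $E_e(\bar x,\cdot)=\tau_e(\cdot)$ for all $e\leq d$, since the two notions then coincide. This holds for $e=0$. Suppose that it holds for some $e<d$. Then the pair is $e$-correct under either assumption. The first condition of correctness gives $\{t_i^{(e)}\mid x_i>f(y)\}\subseteq T_e(y)$, and the second gives the reverse inclusion. The same argument applies to $T'_e(y)$. Hence $E_{e+1}(\bar x,y)$ is obtained by applying $\Phi_e$ to the true arguments, and it equals $\tau_{e+1}(y)$ by Lemma~\ref{lem:rec}.
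\end{proof}

If $(\bar x,\bar t)$ is $d$-correct, then $\theta_d(u)=\{t_1,\dots,t_m\}$. Moreover, each word has a pair that is $e$-correct for all $e\leq d$: list the first and the last position of each $d$-type that occurs, with repetitions if needed, together with their types. By the claim, for any set $\Theta$ of $d$-types and any $u\in U_J$,
\[
  \theta_d(u)=\Theta\quad\Longleftrightarrow\quad
  \bigvee_{\bar t\,:\,\{t_1,\dots,t_m\}=\Theta}\ \exists\bar x\ \bigl(\text{$(\bar x,\bar t)$ is $e$-consistent for all $e\leq d$}\bigr).
\]
For a fixed $\bar t$, the condition in parentheses has the form $\forall y\,\psi(\bar x,y)$, where $\psi$ is a Boolean function of finitely many queries of level $n$. By Lemma~\ref{lem:closure}, we can express $\psi$ on $U_J$ by a $\Pi_n(\Cs)$ formula. The right-hand side is then a $\Sigma_{n+1}(\Cs)$ sentence. As $d$ was arbitrary, $U_J$ has level $n+1$. This completes the proof of Proposition~\ref{prop:step}.\qed

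\medskip
Place and Zeitoun~\cite[Section~5]{pzgen} proved that, over at least two letters, every concatenation hierarchy with a finite basis is strict. Together with Theorem~\ref{thm:upgen}, this shows that finitely many regular predicates can never replace the third variable.

\begin{corollary}
  If $|A|\geq2$ and $\Cs$ is a finite basis, then $\FO^2(\Cs)\subsetneq\FO(\Cs)$.
\end{corollary}

\begin{proof}
  The basis generated by $\Cs$ and $\{\varepsilon\}$ is finite, hence of the form $\Cs_\eta$. The successor is first-order definable, so $\FO^2(\Cs)\subseteq\Sigma_{h+1}(\Cs_\eta)\subsetneq\FO(\Cs_\eta)=\FO(\Cs)$ for some $h$.
\end{proof}

\section{Optimality of the bounds}\label{sec:lower}

A \emph{group language} is a language recognized by a morphism into a finite group. Let $\GR$ be the class of languages that agree with a group language on all nonempty words. It is a basis that contains $\DD$, and its predicates include those for counting modulo an integer.

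\begin{theorem}\label{thm:lowbet}
  Over an alphabet of size $k\geq2$, some language of $\FOB$ does not belong to $\BS_k(\GR)$.
\end{theorem}

Since $\ST\subseteq\DD\subseteq\GR$, Theorems~\ref{thm:upbet} and~\ref{thm:lowbet} answer Problem~\ref{pb:main}.

\begin{corollary}
  Over an alphabet of size $k\geq2$, the largest alternation depth and the largest dot-depth of a language of $\FOB$ are both equal to $k+1$.
\end{corollary}

The same construction gives two more lower bounds.

\begin{theorem}\label{thm:lowgen}
  The following properties hold.
  \begin{enumerate}
  \item For each $h\geq1$, there is a morphism $\eta$ onto a finite semigroup of regular height $h$ such that $\FO^2(\Cs_\eta)\not\subseteq\BS_h(\Cs_\eta)$.
  \item Over an alphabet of size $k\geq2$, we have $\FOB\not\subseteq\BS_{k-1}(\Cs)$ for every finite basis $\Cs$.
  \end{enumerate}
\end{theorem}

Item~2 is optimal as well. Indeed, $\Sigma_{k+1}(<)=\Sigma_k(\AT)$ by a theorem of Pin and Straubing~\cite{ps} (see~\cite[Section~7]{pzgen}), so Theorem~\ref{thm:upbet} gives $\FOB\subseteq\Delta_k(\AT)$.

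We first build words that a given level cannot tell apart. We then write two-variable sentences that distinguish them.

\medskip\noindent\textbf{Pumping.} Fix a basis $\Cs$. For a language $L$, write $u\leq_Lv$ if $wuw'\in L$ implies $wvw'\in L$ for all $w,w'\in A^*$. This preorder is compatible with concatenation. We write $\equiv_L$ for the associated congruence.

Bold letters denote sequences of words $\sq u=(u_m)_{m\geq2}$. A word is identified with a constant sequence, products are taken termwise, and $\sq u^\omega$ is the sequence $(u_m^{m!})_m$. If $L$ is regular and $\sq e=\sq u^\omega$, then $e_me_m\equiv_Le_m$ for all large $m$.

We write $\sq u\preceq_n\sq v$ if, for each $L\in\Sigma_n(\Cs)$, we have $u_m\leq_Lv_m$ for all large $m$. We write $\sq u\simeq_n\sq v$ if moreover $\sq v\preceq_n\sq u$. In that case, no language of $\BS_n(\Cs)$ contains all the words $u_m$ and none of the words $v_m$.

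The following pumping property is known~\cite{pw,pzgen}. We include a proof for sequences.

\begin{lemma}\label{lem:pump}
  Let $n\geq0$ and $\sq e=\sq u^\omega$. If $\sq v\preceq_n\sq e$, then $\sq e\preceq_{n+1}\sq{eve}$.
\end{lemma}

\begin{proof}
  By Theorem~\ref{thm:pz}, it suffices to consider a product $K=L_0b_1L_1\cdots b_rL_r$ with $L_i\in\Pi_n(\Cs)$. The complement of $L_i$ lies in $\Sigma_n(\Cs)$. Hence, for large $m$, we have $e_m\leq_{L_i}v_m$ for all $i$, and also $e_me_m\equiv_Ke_m$.

  Suppose that $we_mw'\in K$. Then $we_m^{r+3}w'\in K$, and we fix a factorization of this word according to the product. Among the $r+1$ copies of $e_m$ that are neither the first nor the last, one contains none of the $r$ marked letters. It lies within the factor assigned to some $L_i$, so we may replace it by $v_m$. We get $we_m^{j}v_me_m^{j'}w'\in K$ with $j,j'\geq1$, and therefore $we_mv_me_mw'\in K$.
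\end{proof}

Given two sequences $\sq p,\sq q$ and a word $c$, let
\[
  \sq e=(c\sq p)^\omega,\qquad \sq f=(c\sq q)^\omega,\qquad \sq g=(c\sq q\,c\sq p)^\omega,
\]
and define four sequences
\begin{equation}\label{eq:step}
  \sq p'=\sq{efe},\qquad \sq q'=\sq e,\qquad \sq s=(\sq{efeg})^\omega\sq e,\qquad \sq t=(\sq{egef})^\omega\sq e.
\end{equation}

\begin{lemma}\label{lem:blocks}
  If $\sq q\preceq_n\sq p$, then $\sq q'\preceq_{n+1}\sq p'$ and $\sq s\simeq_{n+1}\sq t$.
\end{lemma}

\begin{proof}
  Let $L\in\Sigma_n(\Cs)$. For large $m$, we have $f_m\leq_Le_m$ and $g_m\leq_Le_me_m\equiv_Le_m$. Hence every nonempty product of the words $e_m,f_m,g_m$ is below $e_m$ for $\leq_L$. By Lemma~\ref{lem:pump}, we get $\sq e\preceq_{n+1}\sq{eve}$ for every sequence $\sq v$ of such products. The choice $\sq v=\sq f$ gives the first assertion.

  Now apply this inequality twice in $\sq s$: to the first factor $\sq e$ with $v_m=g_m$, and to the last one with $v_m=f_m(e_mg_me_mf_m)^{m!-1}$. This yields
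  \[
    \sq s\ \preceq_{n+1}\ (\sq{egef})^\omega(\sq{egef})^\omega\sq e\ \simeq_{n+1}\ \sq t.
  \]
  Exchanging the roles of $\sq f$ and $\sq g$ gives $\sq t\preceq_{n+1}\sq s$.
\end{proof}

The $m$-th terms of the sequences~\eqref{eq:step} are products of \emph{ordinary blocks} $cp_m$ and \emph{special blocks} $cq_m$. The next fact is read directly from their definition.

\begin{fact}\label{fct:blocks}
  Each of $p'_m,q'_m,s_m,t_m$ ends with an ordinary block. There is a special block in $p'_m$, and none in $q'_m$. The first special block of $s_m$ is followed by a special block, while that of $t_m$ is followed by an ordinary one.
\end{fact}

\noindent\textbf{The separating sentences.} We may now prove the two theorems.

\begin{proof}[Proof of Theorem~\ref{thm:lowbet}]
  Let $\Cs=\GR$ and $A=\{a_1,\dots,a_k\}$, and write $a=a_1$ and $b=a_2$. For large $m$, the words $a^{m!}$ and $(ba)^{m!}$ are nonempty and are mapped to the identity by any given morphism into a finite group. Hence $(ba)^\omega\preceq_0a^\omega$. By Lemma~\ref{lem:pump}, the sequences
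  \[
    \sq q^{[1]}=a^\omega\qquad\text{and}\qquad\sq p^{[1]}=a^\omega(ba)^\omega a^\omega
  \]
  satisfy $\sq q^{[1]}\preceq_1\sq p^{[1]}$. Let $c_2=bb$, and let $c_i=a_i$ for $3\leq i\leq k$. For $i=2,\dots,k$, we apply~\eqref{eq:step} to $\sq p^{[i-1]}$, $\sq q^{[i-1]}$ and $c_i$. We call the first two resulting sequences $\sq p^{[i]}$ and $\sq q^{[i]}$, and we call the blocks of this step \emph{$i$-blocks}. Let $\sq s$ and $\sq t$ be the last two sequences of step $k$. By Lemma~\ref{lem:blocks}, we have $\sq s\simeq_k\sq t$. It thus suffices to write a sentence of $\FOB$ that holds in all words $s_m$ and in none of the words $t_m$. All formulas below are interpreted in these words.

  The successor is defined by $\mathrm{succ}(x,y)=x<y\wedge\bigwedge_j\neg a_j(x,y)$. The following formula states that $x$ is the second position of an infix in $bba^+bb$:
  \[
    \beta_2(x)=b(x)\wedge\exists y\,\bigl(\mathrm{succ}(y,x)\wedge b(y)\bigr)\wedge
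    \exists y\,\Bigl(a(x,y)\wedge\bigwedge_{j\geq2}\neg a_j(x,y)\wedge b(y)\wedge\exists x\,\bigl(\mathrm{succ}(y,x)\wedge b(x)\bigr)\Bigr).
  \]
  The infix $bb$ occurs only at the start of a $2$-block. An ordinary $2$-block has a prefix in $bba^+ba$. A special one belongs to $bba^+$, and it is followed by another $2$-block by Fact~\ref{fct:blocks}. Hence $\beta_2$ selects exactly the second positions of the special $2$-blocks.

  For $3\leq i\leq k$, we let
  \begin{equation}\label{eq:beta}
    N_i(x,y)=x<y\wedge\bigwedge_{j\geq i}\neg c_j(x,y)
    \qquad\text{and}\qquad
    \beta_i(x)=c_i(x)\wedge\neg\exists y\,\bigl(N_i(x,y)\wedge\beta_{i-1}(y)\bigr).
  \end{equation}
  As usual, $\beta_{i-1}(y)$ is obtained by exchanging the two variables. The letter $c_i$ occurs exactly at the start of the $i$-blocks. Such a block extends up to the next letter $c_j$ with $j\geq i$, or to the end of the word. By Fact~\ref{fct:blocks}, it is special if and only if it contains no special $(i-1)$-block. By induction, $\beta_i$ selects exactly the first positions of the special $i$-blocks.

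  Finally, for a position $x$ selected by $\beta_k$, the following formula states that the next $k$-block is special:
  \[
    \nu(x)=
    \begin{cases}
      \exists y\,\bigl(N_k(x,y)\wedge\beta_k(y)\bigr)&\text{if $k\geq3$,}\\
      \exists y\,\bigl(x<y\wedge\neg b(x,y)\wedge\exists x\,(\mathrm{succ}(y,x)\wedge\beta_2(x))\bigr)&\text{if $k=2$.}
    \end{cases}
  \]
  By Fact~\ref{fct:blocks}, the sentence
  \begin{equation}\label{eq:sentence}
    \exists x\,\bigl(\beta_k(x)\wedge\neg\exists y\,(y<x\wedge\beta_k(y))\wedge\nu(x)\bigr)
  \end{equation}
  holds in every $s_m$ and fails in every $t_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lowgen}]
  We run the same construction from one step lower. We start from constant sequences $\sq q^{[0]}\preceq_0\sq p^{[0]}$ and perform steps $1,\dots,n$. We use $c_1=\varepsilon$, and distinct letters $c_2,\dots,c_n$ that do not occur in $\sq p^{[0]}$ or $\sq q^{[0]}$. Lemma~\ref{lem:blocks} gives $\sq s\simeq_n\sq t$.

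  Suppose that a formula $\beta_1$ selects the first positions of the special $1$-blocks. Define $N_i$ and $\beta_i$ by~\eqref{eq:beta} for $2\leq i\leq n$, and let $\nu(x)=\exists y\,(N_n(x,y)\wedge\beta_n(y))$. When $n=1$, this requires a formula $N_1(x,y)$ which, on first positions of $1$-blocks, states that the blocks are consecutive. As before, the sentence~\eqref{eq:sentence}, with $n$ in place of $k$, then defines a language outside $\BS_n(\Cs)$. It remains to choose the parameters.

  For Item~1, let $n=h$ and $A=\{a,b,c_2,\dots,c_h\}$. Let $S=\{1,\dots,h\}$ with the operation $\max$, which has regular height $h$. We set $\eta(a)=\eta(b)=1$ and $\eta(c_i)=i$, and take $\Cs=\Cs_\eta$. Choose $\sq p^{[0]}=a$ and $\sq q^{[0]}=b$. These words have the same image, so $\sq q^{[0]}\preceq_0\sq p^{[0]}$. Let $\beta_1(x)=b(x)$ and $N_1=I_{\{\varepsilon\}}$. For $i\geq2$, the formula $N_i(x,y)$ says that $x<y$ and that the infix is empty or has an image smaller than $i$. It is thus equivalent to an infix predicate of $\Cs_\eta$, and the sentence belongs to $\FO^2(\Cs_\eta)$.

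  For Item~2, let $n=k-1$ and write $A=\{a,b,c_2,\dots,c_{k-1}\}$. As $\Cs$ is finite, there is $r\geq1$ such that $a^r\equiv_La^{2r}$ for all $L\in\Cs$. Choose $\sq p^{[0]}=ba^r$ and $\sq q^{[0]}=ba^{2r}$, so that $\sq q^{[0]}\preceq_0\sq p^{[0]}$. Let $\beta_1(x)$ state that an occurrence of $ba^{2r}$ starts at $x$, which one writes with two variables by nesting successors. Let $N_1(x,y)=x<y\wedge\neg b(x,y)$. The resulting sentence belongs to $\FOB$.
\end{proof}

\section{Conclusion}\label{sec:conc}

Over $k\geq2$ letters, two-variable logic with between predicates is contained in $\Delta_{k+1}(<)$ and is not contained in dot-depth $k$. This proves the conjecture of Krebs, Lodaya, Pandya and Straubing with the exact bound. For an arbitrary finite set of regular infix predicates, the regular height of the associated semigroup takes the place of the size of the alphabet, and the resulting bound is again optimal.

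We made no attempt to keep the sentences short. It would be interesting to know how large a $\Sigma_{k+1}(<)$ sentence must be in order to express a given sentence of $\FOB$. Another question is whether the same bounds hold over infinite words, where a type need not have a last occurrence.

\begin{thebibliography}{99}

\bibitem{bk} J.~A. Brzozowski and R.~Knast. The dot-depth hierarchy of star-free languages is infinite. \emph{J. Comput. Syst. Sci.} 16 (1978), 37--55.

\bibitem{cb} R.~S. Cohen and J.~A. Brzozowski. Dot-depth of star-free events. \emph{J. Comput. Syst. Sci.} 5 (1971), 1--16.

\bibitem{evw} K.~Etessami, M.~Y. Vardi and T.~Wilke. First-order logic with two variables and unary temporal logic. \emph{Inf. Comput.} 179 (2002), 279--295.

\bibitem{alllevels} \emph{Every level of the dot-depth hierarchy is decidable}. Preprint, arXiv:2612.46894.

\bibitem{ik} N.~Immerman and D.~Kozen. Definability with bounded number of bound variables. \emph{Inf. Comput.} 83 (1989), 121--139.

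\bibitem{kamp} H.~Kamp. \emph{Tense Logic and the Theory of Linear Order}. PhD thesis, University of California, Los Angeles, 1968.

\bibitem{klps16} A.~Krebs, K.~Lodaya, P.~K. Pandya and H.~Straubing. Two-variable logic with a between relation. In \emph{Proc. LICS}, 2016.

\bibitem{klps20} A.~Krebs, K.~Lodaya, P.~K. Pandya and H.~Straubing. Two-variable logics with some betweenness relations: expressiveness, satisfiability and membership. \emph{Log. Methods Comput. Sci.} 16(3), 2020.

\bibitem{mnp} R.~McNaughton and S.~Papert. \emph{Counter-Free Automata}. MIT Press, 1971.

\bibitem{pp} D.~Perrin and J.-\'E. Pin. First-order logic and star-free sets. \emph{J. Comput. Syst. Sci.} 32 (1986), 393--406.

\bibitem{pin} J.-\'E. Pin. \emph{Varieties of Formal Languages}. Plenum, 1986.

\bibitem{ps} J.-\'E. Pin and H.~Straubing. Monoids of upper triangular matrices. In \emph{Semigroups (Szeged, 1981)}, Colloq. Math. Soc. J\'anos Bolyai 39, 259--272.

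\bibitem{pw} J.-\'E. Pin and P.~Weil. Polynomial closure and unambiguous product. \emph{Theory Comput. Syst.} 30 (1997), 383--422.

\bibitem{pzgen} T.~Place and M.~Zeitoun. Generic results for concatenation hierarchies. \emph{Theory Comput. Syst.} 63 (2019), 849--901. Section numbers refer to arXiv:1710.04313.

\bibitem{pzupol} T.~Place and M.~Zeitoun. All about unambiguous polynomial closure. \emph{TheoretiCS} 2, 2023.

\bibitem{pznav} T.~Place and M.~Zeitoun. Navigational hierarchies of regular languages. In \emph{Proc. LICS}, 2025.

\bibitem{pzbpol} T.~Place and M.~Zeitoun. A generic characterization of Boolean polynomial closure and application to the dot-depth hierarchy. Preprint, arXiv:2612.08408.

\bibitem{tw} D.~Th\'erien and T.~Wilke. Over words, two variables are as powerful as one quantifier alternation. In \emph{Proc. STOC}, 1998, 234--240.

\bibitem{thomas} W.~Thomas. Classifying regular events in symbolic logic. \emph{J. Comput. Syst. Sci.} 25 (1982), 360--376.

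\end{thebibliography}

\end{document}
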